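\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\sm}{\mathscr{M}}
\newcommand{\sn}{\mathscr{N}}
\newcommand{\sd}{\mathscr{D}}
\newcommand{\st}{\mathscr{T}}
\newcommand{\su}{\mathscr{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hol}{Hol}
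\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Biholomorphic maps between generalized loop spaces]{A Torelli theorem and automorphism groups for generalized loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact connected complex manifold, $V$ a compact connected smooth manifold and $\cf$ a smooth, H\"older or Sobolev class. The $\cf$ maps $V\to M$ form a complex manifold $\cf(V,M)$. We prove that this complex manifold always determines $M$ up to biholomorphism. It also determines $V$ and the algebra $\cf(V,\bc)$ whenever $TM$ has no holomorphic connection; for K\"ahler $M$ the only exceptions are the finite unramified quotients of tori. We then compute the holomorphic automorphism group of the component of the constant maps for every K\"ahler--Einstein manifold without Euclidean factor. When $TM$ is indecomposable we do the same for manifolds of general type and, if $\cf\ne C^\infty$, for rationally connected manifolds. In all these cases the group is generated by families of automorphisms of $M$ and by reparametrizations.
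\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper $M$ and $N$ are compact connected complex manifolds of positive dimension, and $V$, $W$ are compact connected $C^\infty$ manifolds, with or without boundary. A smoothness class $\cf$ on $V$ is one of $C^\infty$, $C^{k,\alpha}$ ($k\ge0$, $0\le\alpha\le1$) and $W^{k,p}$ ($k\ge1$, $1\le p<\infty$, with $kp>\dim V$, or $p=1$ and $k=\dim V$). The generalized loop space $\cf(V,M)$ of all $\cf$ maps $V\to M$ is a complex Banach or Fr\'echet manifold \cite{l04,ls}. We regard $M$ as the submanifold of constant maps, write $\cf^0(V,M)$ for the component containing it, and write $E_v$ for the evaluation at $v\in V$. Given classes $\cf_1$ on $V$ and $\cf_2$ on $W$, put
$$A=\cf_1(V,\bc),\qquad B=\cf_2(W,\bc).$$

There are two evident kinds of biholomorphic maps between such spaces. First, let $\Iso(M,N)$ be the complex manifold of biholomorphic maps $M\to N$. Any $\gamma\in\cf_2(W,\Iso(M,N))$ defines a biholomorphic map
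$$\gamma:\cf_2(W,M)\to\cf_2(W,N),\qquad \gamma(y)(w)=\gamma(w)\big(y(w)\big).$$
Second, let $\st(A,B)$ be the set of maps $\phi:W\to V$ with $a\circ\phi\in B$ for all $a\in A$. The pullback operator $\phi^*:\cf_1(V,M)\to\cf_2(W,M)$, $x\mapsto x\circ\phi$, is holomorphic \cite[Proposition 2.1]{z21}. It is biholomorphic if $\phi$ belongs to the set $\sd(A,B)$ of bijections with $\phi\in\st(A,B)$ and $\phi^{-1}\in\st(B,A)$. We write $\sd(\cf,V)$ for the group $\sd(A,A)$, where $A=\cf(V,\bc)$. For $\cf=C^k$, $1\le k\le\infty$, this is the group of $C^k$ diffeomorphisms of $V$.

One motivation for the complex geometry of loop spaces is to study a manifold through its loops; see \cite{z03,lz,ls}. This leads to three basic questions.

\begin{question}
Does the complex manifold $\cf(V,M)$ determine $M$?
\end{question}

\begin{question}
Does it determine $V$ and $\cf$?
\end{question}

\begin{question}
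Is every biholomorphic map $\cf_1^0(V,M)\to\cf_2^0(W,N)$ composed of maps of the two kinds above?
\end{question}

Zhang answered Question 3 for $M=N=\bp^n$, first for loops \cite{z17} and then for arbitrary $V$ and $W$ \cite[Theorem 1.7, Corollary 1.8]{z21}. His proofs use the projective lines in $\cf(V,\bp^n)$. Other work on these spaces with compact target concerns holomorphic functions, line bundles, cohomology and projective embeddings \cite{l04,ls,z03,lz,z10,ai}. We know of no earlier answer to the three questions for other compact targets.

Question 1 has a positive answer with no hypothesis on $M$ or $N$.

\begin{thm}\label{torelli}
Let $\sm\subset\cf_1(V,M)$ and $\sn\subset\cf_2(W,N)$ be unions of components that contain the constant maps, and let $f:\sm\to\sn$ be biholomorphic. Then
$$\gamma_f(w)=E_w\circ f|_M:M\to N$$
is biholomorphic for every $w\in W$, and $\gamma_f\in\cf_2(W,\Iso(M,N))$. In particular, $M$ and $N$ are biholomorphic.
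\end{thm}

Compactness is essential: the spaces $W^{1,2}(S^1,\bc^n)$, $n\ge1$, are all isomorphic Hilbert spaces. The answer to Question 2 is governed by the Atiyah class of $TM$.

\begin{thm}\label{source}
Assume that $TM$ has no holomorphic connection. Then $\cf_1^0(V,M)$ and $\cf_2^0(W,N)$ are biholomorphic if and only if $M$ and $N$ are biholomorphic and $\sd(A,B)\neq\emptyset$. The same is true of $\cf_1(V,M)$ and $\cf_2(W,N)$.
\end{thm}

For example, $C^\infty(V,M)$ then determines $V$ up to diffeomorphism. A compact K\"ahler manifold has a holomorphic connection on its tangent bundle exactly when it is a finite unramified quotient of a torus. For these manifolds $\cf^0(V,M)$ does not determine $V$ (see Section \ref{atiyah}). Thus Theorem \ref{source} settles Question 2 for K\"ahler targets. We do not settle it for non-K\"ahler manifolds with a holomorphic connection.

When $M$ is a product, each factor can be reparametrized separately, and Question 3 must allow for this. By a \emph{splitting} of $M$ we mean a decomposition $\tilde M=\tilde M_1\times\dots\times\tilde M_s$ of the universal cover, $s\ge1$, such that $\pi_1(M)$ acts diagonally and the corresponding summands $T_1,\dots,T_s$ of $TM$ are nonzero indecomposable holomorphic bundles. If $TM$ is indecomposable, there is a splitting with $s=1$. Every compact K\"ahler--Einstein manifold has a splitting \cite{b00}. Given a splitting and $\phi_1,\dots,\phi_s\in\sd(A,B)$, lift $x\in\cf_1^0(V,M)$ to a map $(x_1,\dots,x_s):V\to\tilde M$ and project $(x_1\circ\phi_1,\dots,x_s\circ\phi_s)$ to $M$. This defines a biholomorphic map
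$$(\phi_1,\dots,\phi_s)^*:\cf_1^0(V,M)\to\cf_2^0(W,M).$$

\begin{thm}\label{main}
Suppose that $M$ has a splitting and that one of the following conditions holds:
\begin{itemize}
\item[(a)] $M$ is projective of general type;
\item[(b)] $M$ is K\"ahler, $c_1(M)=0$ in $H^2(M,\br)$ and $\pi_1(M)$ is finite;
\item[(c)] $M$ is a K\"ahler--Einstein Fano manifold;
\item[(d)] $M$ is projective and rationally connected, and $\cf_1\ne C^\infty$.
\end{itemize}
Then every biholomorphic map $f:\cf_1^0(V,M)\to\cf_2^0(W,N)$ has a unique decomposition
\begin{equation}\label{dec}
f=\gamma\circ(\phi_1,\dots,\phi_s)^*
\end{equation}
with $\gamma\in\cf_2(W,\Iso(M,N))$ and $\phi_1,\dots,\phi_s\in\sd(A,B)$.
\end{thm}

The splitting is automatic in (b) and (c), and in (a) if $K_M$ is ample. So the theorem covers every compact K\"ahler--Einstein manifold whose universal cover has no Euclidean factor. This includes all flag manifolds, all simply connected Calabi--Yau and hyperk\"ahler manifolds, and all canonically polarized manifolds. In (d) a splitting also always exists, by H\"oring's theorem \cite{ho} together with the integrability theorem of the recent preprint \cite{oa}; we do not use this. Examples in Section \ref{unip} show that (d) fails for $C^\infty$ loops, and that (\ref{dec}) can fail for a product of a manifold of type (a) with one of type (c).

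Let $\cf^I(V,\Aut(M))$ be the subgroup of $\cf(V,\Aut(M))$ preserving $\cf^0(V,M)$.

\begin{cor}\label{auto}
Suppose that $TM$ is indecomposable and that one of (a)--(d) holds, with $\cf_1=\cf$. Then
$$\Aut\big(\cf^0(V,M)\big)=\cf^I(V,\Aut(M))\rtimes\sd(\cf,V).$$
In cases (a) and (b) this group is $\Aut(M)\times\sd(\cf,V)$.
\end{cor}

The case $M=\bp^n$ is \cite[Corollary 1.8]{z21}. In cases (b) and (c) we can also treat maps that are not invertible and are defined only near the constants.

\begin{thm}\label{local}
Let $M$ satisfy (b) or (c), with $TM$ indecomposable. Let $\Omega\subset\cf_1(V,M)$ be a connected open neighborhood of $M$ and $f:\Omega\to\cf_2(W,N)$ a holomorphic map. If $E_w\circ f|_M$ is biholomorphic for one $w\in W$, then $f=\gamma\circ\phi^*|_\Omega$ with $\gamma\in\cf_2(W,\Iso(M,N))$ and $\phi\in\st(A,B)$.
\end{thm}

In particular, a holomorphic map $\Omega\to\cf_2(W,M)$ that fixes the constants is a pullback operator. This applies to the range decreasing maps of \cite{z21}, that is, to maps with $f(x)(W)\subset x(V)$.

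The proofs are arranged as follows. Section \ref{bg} collects preliminaries. In Section \ref{const} we deform the family $\gamma_f$ until it is constant near one point of $W$. It follows that the pullback of $TN$ is a direct summand of a sum of copies of $TM$. The Krull--Schmidt theorem then excludes ramification, and a count of vector fields gives Theorem \ref{torelli}.

In Section \ref{atiyah} we show that the Atiyah class forces the derivative of $f$ along $M$ to respect the product of $A$. This yields Theorem \ref{source} and the maps $\phi_i$. The argument is modeled on the recovery of $A$ from a current algebra $\fg\otimes A$, with the Atiyah class playing the role of the Lie bracket as in Kapranov \cite{ka}.

It remains to prove an analogue of H.~Cartan's uniqueness theorem, and the method depends on $M$. Section \ref{ke} treats (b) and (c) by the Bochner technique and proves Theorem \ref{local}. In case (b) we use the holomorphic normal coordinates of \cite{ka} and adapt an argument of Song \cite{s16,s18}, who showed that holomorphic sections of certain jet bundles on Ricci-flat manifolds are parallel and invariant under Lie algebras of Cartan type. Section \ref{unip} treats (a) by iteration and the Schwarz lemma for volume forms. It treats (d) with rational curves in mapping spaces, as in \cite{ls}, and a comparison of two affine charts, as in \cite[Section 3]{z03}.

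\section{Background}\label{bg}

\subsection{Mapping spaces and their function algebras}

We use the following standard facts; see \cite{l04,ls} and \cite[Section 2]{z21}, and see \cite{d} for infinite dimensional holomorphy. In this subsection $A=\cf(V,\bc)$, and the targets need not be compact.

The algebra $A$ is a Banach algebra, or a Fr\'echet algebra if $\cf=C^\infty$. It lies between $C^\infty(V)$ and $C(V)$, it is closed under conjugation, and its nowhere vanishing elements are invertible. If $U\subset M$ is a coordinate domain, identified with an open subset of $\bc^n$, then $\cf(V,U)$ is open both in $\cf(V,M)$ and in $A^n$. The tangent bundle of $\cf(V,M)$ is $\cf(V,TM)$. Its fibers are $A$-modules, and its restriction to $M$ is $TM\otimes A$. A holomorphic map $Q\times M\to N$ induces a holomorphic map $\cf(V,Q)\times\cf(V,M)\to\cf(V,N)$. A continuous map $g$ from a complex manifold to $\cf(V,M)$ is holomorphic if all the maps $E_v\circ g$ are.

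\begin{lemma}\label{alg}
\begin{itemize}
\item[(a)] Every unital algebra homomorphism $A\to\bc$ is an evaluation $E_v$.
\item[(b)] Let $\mu:A\to\bc$ be continuous and linear, $a\in A$ real valued and $\zeta\in\bc$. If $\mu(a^j)=\zeta^j$ for all $j\ge0$, then $\zeta$ is real.
\item[(c)] If $\cf\neq C^\infty$, then every continuous derivation $A\to A$ is zero.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If the elements of the kernel had no common zero, the kernel would contain an invertible element of the form $\sum a_i\bar a_i$.

(b) The function $c\mapsto\mu((c-a)^{-1})$ is holomorphic on the connected set $\bc\setminus a(V)$ and equals $(c-\zeta)^{-1}$ for large $|c|$. Hence $\zeta\in a(V)$.

(c) By the Singer--Wermer theorem \cite{sw}, a continuous derivation of a commutative Banach algebra takes values in the radical. The radical of $A$ is zero.
\end{proof}

\subsection{Spaces of holomorphic maps}

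By Douady \cite[\S10]{do}, the space $\Hol(M,N)$ with the compact-open topology is a complex space, and the evaluation $\Hol(M,N)\times M\to N$ is holomorphic. The Zariski tangent space at $h$ is $H^0(M,h^*TN)$. We work with the underlying reduced space, whose tangent space at $h$ is a subspace of this one. The open subset $\Aut(M)\subset\Hol(M,M)$ is a complex Lie group with Lie algebra $H^0(M,TM)$.

\begin{lemma}\label{hol}
Let $W\ni w\mapsto h_w\in\Hol(M,N)$ be continuous.
\begin{itemize}
\item[(a)] If one $h_w$ is constant on a connected compact analytic set $Y\subset M$, then all are.
\item[(b)] If one $h_w$ is an unramified covering, respectively biholomorphic, then all are.
\item[(c)] Suppose that $h_w$ lies in a locally closed complex submanifold $Q\subset\Hol(M,N)$ for all $w$ in an open set $W_0$, and that $w\mapsto h_w(p)$ is of class $\cf$ for each $p\in M$. Then $w\mapsto h_w\in Q$ is locally of class $\cf$ on $W_0$.
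\end{itemize}
Parts (a) and (b) hold for any connected parameter space.
\end{lemma}
\begin{proof}
(a) The set of $w$ for which $h_w|_Y$ is constant is closed. It is open because a holomorphic map from $Y$ to a coordinate ball is constant.

(b) All $h_w$ have the same positive degree, so none of their Jacobians vanishes identically. The set where $h_w$ is unramified is open, and it is closed by Hurwitz's theorem.

(c) Since $T_hQ\subset H^0(M,h^*TN)$, evaluation at suitable points $p_1,\dots,p_l$ is an immersion $Q\to N^l$ at $h$. So there are local coordinates on $Q$ that are holomorphic functions of the values at $p_1,\dots,p_l$.
\end{proof}

\subsection{Vector bundles}\label{vb}

For holomorphic vector bundles of finite rank on $M$, write $\ce\prec\ce'$ if $\ce$ is isomorphic to a direct summand of a finite sum of copies of $\ce'$. This relation is transitive and is preserved by pullbacks. By Atiyah's Krull--Schmidt theorem \cite{a56}, every bundle is a direct sum of indecomposable ones, uniquely up to isomorphism and order, and the endomorphism algebra of an indecomposable bundle is local. Hence for a fixed $\ce'$ there are only finitely many isomorphism classes of bundles $\ce\prec\ce'$ of a given rank.

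\begin{lemma}\label{finite}
Let $\lambda_1,\dots,\lambda_l$ be a basis of the space $\Hom(\ce,\ce')$ of holomorphic bundle maps. Every holomorphic bundle map $\iota:\ce\to\ce'\otimes A$ has the form $\sum\lambda_i\otimes a_i$ with $a_i\in A$. Each $a_i$ is a fixed linear combination of matrix entries of $\iota$ at finitely many fixed points of $M$.
\end{lemma}
\begin{proof}
Evaluation at a suitable finite set of points is injective on the finite dimensional space $\Hom(\ce,\ce')$. So each coordinate functional on this space is a linear combination of matrix entries at those points. Apply this to $E_v\circ\iota$ for all $v\in V$.
\end{proof}

\section{Biholomorphic maps and constant maps}\label{const}

In this section we prove Theorem \ref{torelli}. Put $h_w=E_w\circ f|_M:M\to N$ and $h'_v=E_v\circ f^{-1}|_N:N\to M$. These maps depend continuously on $w$ and $v$.

\begin{prop}\label{fin}
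We have $\dim M=\dim N$, and all $h_w$ and $h'_v$ are finite and surjective.
\end{prop}
\begin{proof}
Suppose that some $h_w$ is constant on a connected compact analytic set $Y$ of positive dimension. By Lemma \ref{hol}(a), $f$ is constant on $Y$, which is impossible. So each $h_w$ is finite and $\dim M\le\dim N$. The same applies to $h'_v$. Hence the dimensions agree and the maps are surjective.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{summand}
There is $w_0\in W$ with $h_{w_0}^*TN\prec TM$.
\end{lemma}
\begin{proof}
Let $H_0=\Hol(M,N)$, and let $H_{j+1}$ be the singular locus of the reduced space $H_j$. Local dimensions drop at each step, so there is a largest $j$ such that $H_j$ contains all the $h_w$. Choose $w_0$ with $h_{w_0}\notin H_{j+1}$. A neighborhood $Q$ of $h_{w_0}$ in $H_j$ is a complex manifold, and we identify it with a ball in some $\bc^m$ centered at $h_{w_0}$. For $w$ in a neighborhood $W_0$ of $w_0$, the map $h_w$ corresponds to a point $q(w)\in Q$. By Lemma \ref{hol}(c), $q$ is locally of class $\cf_2$.

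Take a smooth function $\psi:W\to[0,1]$ with compact support in $W_0$ that equals $1$ on a neighborhood $W_1$ of $w_0$. For $t\in[0,1]$, let $h^t_w$ be the element $(1-t\psi(w))q(w)$ of $Q$ if $w\in W_0$, and let $h^t_w=h_w$ otherwise. The formula $g_t(p)(w)=h^t_w(p)$ defines holomorphic maps $g_t:M\to\cf_2(W,N)$ that are jointly continuous in $(t,p)$. We have $g_0=f|_M$, so $g_t(M)\subset\sn$ for all $t$. Also
\begin{equation}\label{locconst}
h^1_w=h_{w_0},\qquad w\in W_1.
\end{equation}

The maps $E_v\circ f^{-1}\circ g_t:M\to M$ depend continuously on $(t,v)$ and equal the identity for $t=0$. By Lemma \ref{hol}(b) they are automorphisms. By Lemma \ref{hol}(c) there is $\gamma\in\cf_1(V,\Aut(M))$ with $\gamma|_M=f^{-1}\circ g_1$. Therefore $F=f\circ\gamma$ is biholomorphic near $M$ and $F|_M=g_1$. Its differential is an isomorphism
$$dF:TM\otimes A\to g_1^*T\sn.$$

Let $\ce=h_{w_0}^*TN$, and take a smooth function $\psi_1$ supported in $W_1$ with $\psi_1(w_0)=1$. By (\ref{locconst}), for $\xi\in\ce_p$ the field $w\mapsto\psi_1(w)\xi$, extended by zero, is a tangent vector to $\sn$ at $g_1(p)$. This defines a holomorphic bundle map $\sigma:\ce\to g_1^*T\sn$ with $dE_{w_0}\circ\sigma=\id$. Put $\iota=(dF)^{-1}\circ\sigma$ and $\varpi=dE_{w_0}\circ dF$, so that $\varpi\circ\iota=\id_\ce$. By Lemma \ref{finite}, $\iota=\sum_{i=1}^l\lambda_i\otimes a_i$ with $\lambda_i:\ce\to TM$. Hence
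$$\id_\ce=\sum_{i=1}^l\varpi(\,\cdot\otimes a_i)\circ\lambda_i$$
factors through $TM^{\oplus l}$.
\end{proof}

\begin{prop}\label{etale}
All $h_w$ and $h'_v$ are unramified coverings.
\end{prop}
\begin{proof}
Apply Lemma \ref{summand} to $f$ and to $f^{-1}$. We obtain $h=h_{w_0}$ and $h'=h'_{v_0}$ with $h^*TN\prec TM$ and $h'^*TM\prec TN$. The map $g=h'\circ h:M\to M$ is finite and surjective, and $g^*TM\prec TM$. By induction $(g^j)^*TM\prec TM$ for all iterates $g^j$. By Subsection \ref{vb}, there are $j,m\ge1$ with
$$(g^{j+m})^*TM\simeq(g^j)^*TM.$$
The Jacobian of $g^m$ is a section of $\Hom(\det TM,\det(g^m)^*TM)$ that is not identically zero. Its pullback by $g^j$ is thus a nonzero section of a trivial line bundle, and so has no zeros. As $g^j$ is surjective, $g^m$ is unramified. Hence $g$ and $h$ are unramified, and so is $h'$, because $h$ is surjective. Now apply Lemma \ref{hol}(b).
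\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
Fix $w_1\in W$. Lifting vector fields by the coverings $h_{w_1}$ and $h'_v$ gives injections
$$H^0(N,TN)\to H^0(M,TM)\to H^0(N,TN).$$
These spaces are finite dimensional, so every holomorphic vector field on $M$ is the lift by $h_{w_1}$ of one on $N$.

If $w$ is close to $w_1$, then $h_w$ lifts through the covering $h_{w_1}$. That is, $h_w=h_{w_1}\circ g$ with $g\in\Hol(M,M)$ close to the identity. Hence $g=\exp X$ with $X\in H^0(M,TM)$. If $X$ is the lift of $X'\in H^0(N,TN)$, then
$$h_w=(\exp X')\circ h_{w_1}.$$
So $h_w$ and $h_{w_1}$ have the same fibers. Since $W$ is connected, all the $h_w$ have the same fibers, and $f$ is constant on each of them. But $f$ is injective. Therefore each $h_w$ is biholomorphic. The regularity of $\gamma_f$ follows from Lemma \ref{hol}(c).
\end{proof}

\section{The Atiyah class and pullback operators}\label{atiyah}

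In this section we prove Theorem \ref{source}. Call a holomorphic map $f$ from a neighborhood of $M\subset\cf_1(V,M)$ to $\cf_2(W,M)$ \emph{normalized} if $f|_M=\id$. In the situation of Theorem \ref{torelli}, $\gamma_f^{-1}\circ f$ restricts to a normalized biholomorphic map $\cf_1^0(V,M)\to\cf_2^0(W,M)$.

Let $\Lambda$ be the finite dimensional algebra of holomorphic endomorphisms of $TM$, and let $\cl(A,B)$ be the space of continuous linear maps $A\to B$. Let $f$ be normalized. Apply Lemma \ref{finite} to the maps $df(\,\cdot\otimes a):TM\to TM\otimes B$. It shows that the differential of $f$ along $M$ is given by an element
$$D_f=\sum\lambda_i\otimes D_i\in\Lambda\otimes\cl(A,B),\qquad df(\xi\otimes a)=\sum\lambda_i\xi\otimes D_ia.$$
For a character $\chi$ of $\Lambda$, that is, a unital homomorphism $\Lambda\to\bc$, put $\chi(D_f)=\sum\chi(\lambda_i)D_i\in\cl(A,B)$. The chain rule gives
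\begin{equation}\label{chain}
D_{f_2\circ f_1}=D_{f_2}D_{f_1},\qquad \chi(D_{f_2\circ f_1})=\chi(D_{f_2})\chi(D_{f_1}).
\end{equation}

Cover $M$ by coordinate charts $U_i$, and let $\nabla^i$ be the flat connection of the $i$-th chart. The differences $\Theta_{ij}(\xi,\eta)=\nabla^j_\xi\eta-\nabla^i_\xi\eta$ are holomorphic tensors, symmetric in $\xi$ and $\eta$. They represent the Atiyah class
$$\Theta\in H^1\big(M,\Hom(TM\otimes TM,TM)\big),$$
which vanishes if and only if $TM$ has a holomorphic connection \cite{a57}. The algebra $\Lambda$ acts on this cohomology group through each of the three copies of $TM$. Set
$$I=\{\lambda\in\Lambda:\lambda\Theta=0\}.$$

\begin{lemma}\label{centroid}
For $\lambda,\mu\in\Lambda$ we have $\Theta(\lambda\,\cdot,\mu\,\cdot)=\lambda\mu\Theta=\mu\lambda\Theta$. The set $I$ is a two-sided ideal, and $\Lambda/I$ is commutative.
\end{lemma}
\begin{proof}
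The identity
$$(\nabla^j_\xi\mu)\eta-(\nabla^i_\xi\mu)\eta=\Theta_{ij}(\xi,\mu\eta)-\mu\Theta_{ij}(\xi,\eta)$$
shows that $\Theta(\cdot,\mu\,\cdot)=\mu\Theta$. By symmetry $\Theta(\lambda\,\cdot,\cdot)=\lambda\Theta$. Applying these two formulas in either order gives the first claim. So $I$ is a left ideal containing all commutators, and the remaining claims follow.
\end{proof}

\begin{prop}\label{mult}
Let $f$ be normalized and let $\chi$ be a character of $\Lambda$ that vanishes on $I$. Then there is a unique $\phi\in\st(A,B)$ with $\chi(D_f)=\phi^*:A\to B$. If $f$ is biholomorphic, then $\phi\in\sd(A,B)$.
\end{prop}
\begin{proof}
Fix $w\in W$ and put $r=E_w\circ f$. Along $M$ we have $dr(\xi\otimes a)=\delta(a)\xi$, where $\delta(a)=\sum(D_ia)(w)\lambda_i\in\Lambda$ and $\delta(1)=1$.

For $p\in U_i$, let $H_i$ be the second derivative of $r$ at $p$, computed in the chart $\cf_1(V,U_i)$ of the source and the chart $U_i$ of the target. It is a bilinear map on $T_pM\otimes A$ with values in $T_pM$, and it is holomorphic in $p$. Coordinate changes in the source are applied pointwise on $V$. So the chain rule gives
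$$(H_j-H_i)(\xi\otimes a,\eta\otimes a')=\Theta_{ij}\big(\delta(a)\xi,\delta(a')\eta\big)-\delta(aa')\Theta_{ij}(\xi,\eta).$$
For fixed $a$ and $a'$, the left side is a \v{C}ech coboundary with values in $\Hom(TM\otimes TM,TM)$. By Lemma \ref{centroid},
$$\delta(a)\delta(a')-\delta(aa')\in I.$$
Hence $\chi\circ\delta:A\to\bc$ is a unital homomorphism. By Lemma \ref{alg}(a), it is the evaluation at a point $\phi(w)\in V$. This says that $\chi(D_f)a=a\circ\phi$ for all $a\in A$. If $f$ is biholomorphic, apply the result to $f^{-1}$ and use (\ref{chain}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{source}]
Sufficiency was explained in Section \ref{intro}. Conversely, Theorem \ref{torelli} gives $M\simeq N$ and a normalized biholomorphic map $\cf_1^0(V,M)\to\cf_2^0(W,M)$. Since $\Theta\ne0$, the commutative finite dimensional algebra $\Lambda/I$ is nonzero, so it has a character. Proposition \ref{mult} now gives an element of $\sd(A,B)$.
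\end{proof}

Suppose that $M$ is K\"ahler and $\Theta=0$. Then the real Chern classes of $M$ vanish \cite{a57}. It follows from Yau's theorem \cite{ya} that $M$ is a finite unramified quotient of a torus; see \cite[Chapter IV]{kb}. Conversely, such a quotient is $\bc^n/\Gamma$ for a group $\Gamma$ of affine maps, so $\Theta=0$ and $\cf_1^0(V,M)=A^n/\Gamma$. Any isomorphism $A\to B$ of topological vector spaces that sends $1$ to $1$ induces a biholomorphic map $A^n/\Gamma\to B^n/\Gamma$. For instance, the trivial components of all the spaces $W^{k,2}(V,M)$ with $2k>\dim V>0$ are biholomorphic. So the conclusion of Theorem \ref{source} fails for every such $M$.

\section{Retractions onto K\"ahler--Einstein manifolds}\label{ke}

In this section $A=\cf(V,\bc)$, and $M$ satisfies condition (b) or (c) of Theorem \ref{main}. We fix a K\"ahler--Einstein metric, which exists in case (b) by \cite{ya}. We prove the following result and deduce Theorem \ref{local}.

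\begin{thm}\label{retract}
Let $\Omega\subset\cf(V,M)$ be a connected open neighborhood of $M$, and let $r:\Omega\to M$ be holomorphic with $r|_M=\id$. If $v\in V$ and $d_pr=d_pE_v$ for all $p\in M$, then $r=E_v|_\Omega$.
\end{thm}

We use Bochner's theorem in the following form \cite[Chapter III]{kb}. A holomorphic section of a Hermitian bundle on $M$ is parallel if the mean curvature of the bundle is zero, and it vanishes if the mean curvature is negative. The bundle $\Hom(TM^{\otimes k},TM)$ has mean curvature $(1-k)c$, where $c$ is the Einstein constant. In particular, all elements of $\Lambda$ are parallel. So $\Lambda$ is closed under adjoints, and
\begin{equation}\label{ss}
\Lambda\ \text{is semisimple.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{retract} in case (c)]
Suppose that $r$ and $E_v$ agree to order $k-1\ge1$ at every point of $M$. The difference of their $k$-th derivatives at $p\in M$ does not depend on the charts. Evaluate it on $\xi_1\otimes a_1,\dots,\xi_k\otimes a_k$, with $a_1,\dots,a_k\in A$ fixed. The result is a holomorphic section of $\Hom(TM^{\otimes k},TM)$, which vanishes because $c>0$. By induction $r$ and $E_v$ agree to infinite order along $M$, and so they agree on $\Omega$.
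\end{proof}

In case (b) the bundles $\Hom(TM^{\otimes k},TM)$ can have sections, and a finer argument is needed.

\subsection{Normal coordinates}

Assume (b). Let $\fg\subset\End(T_pM)$ be the complex span of the holonomy algebra. By the Beauville--Bogomolov theorem \cite{b83}, $T_pM=\bigoplus_\nu F_\nu$ and $\fg=\bigoplus_\nu\fg_\nu$, where $\dim F_\nu\ge2$ and $\fg_\nu$ is $\mathfrak{sl}(F_\nu)$ or $\mathfrak{sp}(F_\nu)$. The $F_\nu$ are the tangent spaces of the factors of the universal cover, and none of these factors is flat.

For $d\ge1$, let $\fs_d$ be the space of homogeneous polynomial vector fields of degree $d$ on $T_pM$ whose Jacobian matrix lies in $\fg$ at every point. Then $\fs_1=\fg$. A homogeneous field of degree $d+1$ lies in $\fs_{d+1}$ if and only if all its first partial derivatives lie in $\fs_d$. As $p$ varies, the $\fs_d$ form parallel bundles.

We have $\fs_d=\bigoplus_\nu\fs_d^\nu$, where $\fs_d^\nu$ consists of the divergence free, respectively Hamiltonian, fields of degree $d$ on $F_\nu$. In the first case $\fs_d^\nu$ is the kernel of the contraction $S^dF_\nu^*\otimes F_\nu\to S^{d-1}F_\nu^*$, and in the second case it is isomorphic to $S^{d+1}F_\nu^*$. These are nontrivial irreducible $\fg_\nu$-modules \cite{fh}, and their dimensions increase strictly with $d$. Thus the $\fs_d^\nu$ are pairwise nonisomorphic irreducible $\fg$-modules.

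The metric is real analytic. So a local K\"ahler potential $K(z,\bar z)$ extends to a holomorphic function $K(z,\bar p)$ of $(z,\bar p)$ near the diagonal. Write $K_{\bar j}$ for its derivative with respect to $\bar p_j$. For fixed $z$,
$$\vartheta=\sum_j\big(K_{\bar j}(z,\bar p)-K_{\bar j}(p,\bar p)\big)\,d\bar p_j$$
is a $(0,1)$-form in the variable $p$, independent of the potential and of the coordinates. Let $\theta_p(z)\in T_pM$ be the vector obtained by raising its index. Then $\theta_p$ is a holomorphic chart with $\theta_p(p)=0$ and $d_p\theta_p=\id$, and it depends real analytically on $p$.

All covariant derivatives below are taken with respect to $p$. For $\xi\in T_pM$ we have
\begin{equation}\label{dtheta}
\nabla_\xi\theta=-\xi,\qquad \nabla_{\bar\xi}\theta=Y_{\bar\xi}(\theta).
\end{equation}
The first formula follows from the definition of $\vartheta$. The second one defines a germ $Y_{\bar\xi}$ of a holomorphic vector field at $0\in T_pM$. Let $Y^{(d)}_{\bar\xi}$ be its homogeneous part of degree $d$. In the next lemma the indices refer to a unitary basis $e_1,\dots,e_n$ of $T_pM$, and $R_{i\bar k}$ is the linear vector field $u\mapsto R(e_i,\bar e_k)u$ given by the curvature.

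\begin{lemma}\label{Y}
We have $Y^{(0)}=Y^{(1)}=0$, $\partial_iY^{(2)}_{\bar k}=-R_{i\bar k}$, and $Y^{(d)}_{\bar k}\in\fs_d$ for $d\ge2$. Moreover $\sum_k(\nabla_kY)_{\bar k}=0$.
\end{lemma}
\begin{proof}
In coordinates,
$$\nabla_{\bar k}\vartheta_{\bar j}=K_{\bar j\bar k}(z,\bar p)-K_{\bar j\bar k}(p,\bar p)-\sum_l\Gamma^{\bar l}_{\bar j\bar k}\vartheta_{\bar l}.$$
This vanishes at $z=p$ and is symmetric in $j$ and $k$. So $Y^{(0)}=0$, and in a unitary basis the components of $Y$ satisfy $Y^j_{\bar k}=Y^k_{\bar j}$.

Apply $\nabla_i$ to the second formula in (\ref{dtheta}). By the first formula, $\nabla_{\bar k}\nabla_i\theta=0$, so the left side becomes $R(e_i,\bar e_k)\theta$. The right side becomes $(\nabla_iY)_{\bar k}(\theta)-(\partial_iY_{\bar k})(\theta)$. Therefore
\begin{equation}\label{rec}
\partial_iY_{\bar k}=(\nabla_iY)_{\bar k}-R_{i\bar k}.
\end{equation}
In degree $0$ this gives $Y^{(1)}=0$. In degree $1$ it gives $\partial_iY^{(2)}_{\bar k}=-R_{i\bar k}\in\fg$. In degree $d\ge2$ it gives $\partial_iY^{(d+1)}_{\bar k}=(\nabla_iY^{(d)})_{\bar k}$. By induction $Y^{(d)}_{\bar k}\in\fs_d$, and in particular $\dv Y_{\bar k}=0$.

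Finally, put $i=k$ in (\ref{rec}) and sum over $k$. The Ricci curvature $\sum_kR_{k\bar k}$ is zero. Hence the $j$-th component of $\sum_k(\nabla_kY)_{\bar k}$ is
$$\sum_k\partial_kY^j_{\bar k}=\sum_k\partial_kY^k_{\bar j}=\dv Y_{\bar j}=0.\qedhere$$
\end{proof}

\subsection{The Ricci-flat case}

Express $r$ in normal coordinates. That is, define a holomorphic germ $\rho=\rho_p:(T_pM\otimes A,0)\to(T_pM,0)$ by
\begin{equation}\label{rho}
\rho_p(\theta_p\circ x)=\theta_p(r(x)).
\end{equation}
It depends real analytically on $p$. For a vector field $X$ on $T_pM$, put
$$(L_X\rho)(u)=X(\rho(u))-d_u\rho\,(X\circ u).$$
This also makes sense, as a formal power series in $u$, for formal vector fields $X$. Differentiate (\ref{rho}) with respect to $p$, keeping $x$ fixed. By (\ref{dtheta}),
\begin{equation}\label{drho}
\nabla_\xi\rho=-L_\xi\rho,\qquad\nabla_{\bar\xi}\rho=L_{Y_{\bar\xi}}\rho,
\end{equation}
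where $\xi$ is viewed as a constant vector field on $T_pM$.

\begin{lemma}\label{parallel}
We have $\nabla\rho=0$.
\end{lemma}
\begin{proof}
For $a_1,\dots,a_k\in A$, consider the smooth tensor field
$$\rho[a_1,\dots,a_k](\xi_1,\dots,\xi_k)=d_0^k\rho\,(\xi_1\otimes a_1,\dots,\xi_k\otimes a_k).$$
We show by induction on $k$ that all these fields are parallel. By (\ref{drho}), the $(0,1)$-form $\beta=\bar\partial\rho[a_1,\dots,a_k]$ is obtained from the part of $L_Y\rho$ of degree $k$. Since $Y$ vanishes to second order, $\beta$ is a finite sum of terms of the following kind. Each is a contraction of one of $Y^{(2)},\dots,Y^{(k)}$ with tensors $\rho[b_1,\dots,b_j]$, where $j<k$ and the $b_i$ are products of the $a_i$. For $k=1$ the sum is empty.

These tensors are parallel by the inductive hypothesis. So $\bar\partial^*\beta=-\sum_l(\nabla_l\beta)_{\bar l}$ is given by the same sum with $Y$ replaced by $-\sum_l(\nabla_lY)_{\bar l}$. This is zero by Lemma \ref{Y}. As $\beta$ is $\bar\partial$-exact and $M$ is compact, $\beta=0$. Thus $\rho[a_1,\dots,a_k]$ is holomorphic, and it is parallel by Bochner's theorem.
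\end{proof}

\begin{proof}[Proof of Theorem \ref{retract} in case (b)]
Choose $p$ so that the curvature of each factor of the universal cover is nonzero at a point over $p$. Let
$$\fL=\Big\{X\in\prod_{d\ge1}\fs_d:L_X\rho=0\Big\}.$$
The equation $L_X\rho=0$ says that the vector fields $u\mapsto X\circ u$ and $X$ are $\rho$-related. So $\fL$ is a Lie algebra. It is closed in the product topology, since each Taylor coefficient of $L_X\rho$ involves only finitely many components of $X$. By Lemma \ref{parallel}, $\rho$ is invariant under holonomy, so $\fg\subset\fL$. By (\ref{drho}), $\fL$ contains the fields $Y_{\bar\xi}$, and $L_\xi\rho=0$ for all constant fields $\xi$.

The $\fs_d^\nu$ are pairwise nonisomorphic irreducible $\fg$-modules. So the projection of $\fL$ to any finite product of them is a sum of some of the factors. Since $\fL$ is closed, it contains every $\fs^\nu_d$ onto which it projects nontrivially. By Lemma \ref{Y} and the choice of $p$, we conclude that $\fs_2^\nu\subset\fL$ for all $\nu$.

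Choose linear coordinates $z_1,\dots,z_n$ on $T_pM$ adapted to the $F_\nu$, with Darboux coordinates on the symplectic factors. Write $u=(u_1,\dots,u_n)\in A^n$ and $\rho=(\rho_1,\dots,\rho_n)$. We show that $\rho_1$ is linear; the other components are treated in the same way. Let $z_2$ be another coordinate on the same factor as $z_1$, conjugate to $z_1$ in the symplectic case. Then $\fL$ contains
$$z_1\partial_2,\qquad X_1=z_1\partial_1-z_2\partial_2,\qquad X_2=z_1^2\partial_1-2z_1z_2\partial_2.$$
Since $[X_2,z_1^j\partial_2]=(j+2)z_1^{j+1}\partial_2$, we have $L_X\rho=0$ for $X=z_1^j\partial_2$ and all $j\ge0$.

Take a convex balanced open neighborhood $\su$ of $0\in A$ such that $\rho$ is holomorphic on $\su^n$. For polynomial $X$, the identity $L_X\rho=0$ holds on all of $\su^n$. For $X=z_1^j\partial_2$ its second component reads
$$\rho_1(u)^j=d_u\rho_2\,(0,u_1^j,0,\dots,0),\qquad j\ge0.$$
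By Lemma \ref{alg}(b), $\rho_1(u)$ is real whenever $u_1$ is real valued. For such $u_1$, the holomorphic function $\rho_1(u_1,\cdot)$ is therefore constant. A holomorphic function on $\su$ is determined by its values on real elements. Hence $\rho_1$ depends only on $u_1$. The first component of $L_{X_1}\rho=0$ is now Euler's equation $\rho_1(u_1)=d_{u_1}\rho_1(u_1)$, so $\rho_1$ is linear.

Thus $\rho=d_0\rho$, which is the evaluation at $v$ by hypothesis. By (\ref{rho}), $r=E_v$ near $p$, and hence on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{hol}(b) and (c), $\gamma(w)=E_w\circ f|_M$ defines an element of $\cf_2(W,\Iso(M,N))$. The map $f_1=\gamma^{-1}\circ f$ is normalized. The algebra $\Lambda$ is local, and it is semisimple by (\ref{ss}), so $\Lambda=\bc$. Since $\pi_1(M)$ is finite, $M$ is not a quotient of a torus. So $\Theta\ne0$ and $I=0$. By Proposition \ref{mult}, $D_{f_1}=\phi^*$ for some $\phi\in\st(A,B)$. Theorem \ref{retract} gives $E_w\circ f_1=E_{\phi(w)}$ on $\Omega$ for every $w\in W$.
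\end{proof}

\section{Unipotent automorphisms}\label{unip}

In this section we prove Theorem \ref{main} and Corollary \ref{auto}. Let $\fn$ be the radical of $\Lambda$; it is a nilpotent ideal. With $A=\cf(V,\bc)$, call a normalized automorphism $f$ of $\cf^0(V,M)$ \emph{unipotent} if
$$D_f-1\in\fn\otimes\cl(A,A).$$
We shall show that in cases (a)--(d) the identity is the only unipotent automorphism. No splitting is needed for this.

\subsection{Manifolds of general type}

\begin{prop}\label{gt}
If $M$ is projective of general type, then every unipotent automorphism $f$ of $\cf^0(V,M)$ is the identity.
\end{prop}
\begin{proof}
Let $n=\dim M$. By Kodaira's lemma there are $m\ge1$, a very ample line bundle $H$ and a nonzero section $\sigma$ of $K_M^m\otimes H^{-1}$. Put $\omega_l=\sigma\tau_l\in H^0(M,K_M^m)$, where the $\tau_l$ form a basis of $H^0(M,H)$. Consider the pseudo-volume form $\Psi=(\sum|\omega_l|^2)^{1/m}$. Off the zeros of $\sigma$, the form $i\partial\bar\partial\log\Psi$ is a positive multiple of the Fubini--Study form of $H$. Its $n$-th power therefore dominates a positive multiple of $\Psi$. The Ahlfors--Schwarz lemma for volume forms (see \cite{ko}) gives a constant $C$ with the following property. If $g$ is a holomorphic map from the unit ball of $\bc^n$ to $M$, and $g^*\omega_l=G\,(dz_1\wedge\dots\wedge dz_n)^m$, then
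\begin{equation}\label{schwarz}
|G(z)|\le C,\qquad |z|\le1/2.
\end{equation}

Identify a coordinate domain of $M$ with the ball of radius $2$ in $\bc^n$. On it write $\omega_l=h_l\,(dz_1\wedge\dots\wedge dz_n)^m$. Assume that $f\ne\id$. Let $k\ge1$ be the least degree in which the Taylor series of $f-\id$ at some constant map $z$, $|z|<1$, has a nonzero term. Let $P_z$ be the term of degree $k$ at $z$. Every $z$ is a fixed point of $f$. So for $u\in A^n$ the iterates satisfy
$$f^j(z+tu)=z+tu+t^kP_{j,z}(u)+O(t^{k+1}),\qquad j\ge0,$$
where $P_{j,z}=jP_z$ if $k\ge2$, and $P_{j,z}=(1+P_z)^j-1$ if $k=1$. In the latter case $P$ comes from $\fn\otimes\cl(A,A)$ and is nilpotent. In both cases $P_{j,z}$ is a polynomial in $j$.

Fix $v\in V$ and $u\in A^n$ with $\max_V|u|<1$. Put $X_j(z)=P_{j,z}(u)(v)$. This is a holomorphic vector field, polynomial in $j$, with $X_0=0$. The maps
$$g_{j,t}(z)=f^j(z+tu)(v)$$
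are defined for $|z|<1$ and $|t|<1$, for all $j\geq 0$. Let $G_j(z,t)$ be the coefficient of $g_{j,t}^*\omega_l$. The coefficient of $t^k$ in $G_j-G_0$ is
$$X_jh_l+m\,h_l\dv X_j.$$
By (\ref{schwarz}) and Cauchy's estimate, this is bounded in $j$ for $|z|\le1/2$. It is a polynomial in $j$ that vanishes at $j=0$, so it is zero. Taking $j=1$, we find that $X_1$ annihilates all the ratios $h_l/h_{l'}=\tau_l/\tau_{l'}$. As $H$ is very ample, $X_1=0$. Since $u$ and $v$ were arbitrary, $P=0$. This is a contradiction.
\end{proof}

\subsection{Rationally connected manifolds}

Let $M$ be projective and rationally connected, and let $\sm=\cf^0(V,M)$. There is a holomorphic map $c_0:\bp^1\to M$ with $c_0^*TM$ ample. The space $\Hol(\bp^1,M)$ is smooth at $c_0$, and the evaluation at $\infty$ is a submersion there \cite[II.3, IV.3]{kl}. By semicontinuity we may move $c_0$ slightly so that the splitting type of the pullback of $TM$ is constant near $c_0$. Take a local section of the evaluation and apply Grauert's base change theorem. We obtain a coordinate ball $U\subset M$ and a holomorphic map $c:U\times\bp^1\to M$ with
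$$c(p,\infty)=p,\qquad c^*TM\simeq\bigoplus_{i=1}^n\co(q_i),\qquad q_i\ge1.$$
Here the $\co(q_i)$ are pulled back from $\bp^1$. Choose a frame $e_1,\dots,e_n$ of $c^*TM$ over $U\times\bc$ such that the sections $e'_i=z^{q_i}e_i$ form a frame over $U\times(\bp^1\setminus\{0\})$.

\begin{lemma}\label{linear}
Assume that $\cf\ne C^\infty$, and let $\nu$ be a holomorphic endomorphism of the vector bundle $T\sm$. Then $\nu_y:T_y\sm\to T_y\sm$ is $A$-linear for every $y\in\cf(V,U)$.
\end{lemma}
\begin{proof}
Define a holomorphic map $\kappa:\cf^0(V,\bp^1)\to\sm$ by $\kappa(x)(v)=c(y(v),x(v))$. Then $\kappa(\infty)=y$. For $x\in A$, the $e_i$ give an $A$-basis of the tangent space at $\kappa(x)$, and the $e'_i$ give one at $\kappa(1/x)$. For $b\in A$ write
$$\nu_{\kappa(x)}(be_j)=\sum_iS_{ij}(x,b)e_i,\qquad\nu_{\kappa(1/x)}(be'_j)=\sum_iS'_{ij}(x,b)e'_i.$$
The maps $S_{ij},S'_{ij}:A\times A\to A$ are holomorphic, and they are linear in $b$.

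Fix $i$ and $j$. Put $d=q_i-q_j$ and $G=S'_{ij}(0,\cdot)\in\cl(A,A)$. Since $G$ is a matrix entry of $\nu_y$, it suffices to show that $G$ commutes with multiplication by elements of $A$. For invertible $x\in A$ and $t\in\bc\setminus\{0\}$, a comparison of the two frames gives
$$S_{ij}(tx,b)=t^dx^{q_i}S'_{ij}\big(t^{-1}x^{-1},x^{-q_j}b\big).$$
Compare the coefficients of $t^d$ in the Laurent expansions. If $d<0$, we get $G=0$. If $d\ge0$, we find that
$$x\mapsto x^{q_i}G(x^{-q_j}b)$$
is the restriction of a homogeneous polynomial of degree $d$ on $A$.

Let $a\in A$ and $v\in V$. Substitute $x=1+\zeta(a-a(v))$ with $\zeta\in\bc$ small, and evaluate at $v$. It follows that
$$\sum_{k\ge0}\binom{-q_j}{k}\zeta^k\,G\big((a-a(v))^kb\big)(v)$$
is a polynomial in $\zeta$ of degree at most $d$. None of the binomial coefficients is zero, because $q_j\ge1$. So $G((a-a(v))^{d+1}b)(v)=0$ for all $a$, $b$ and $v$. With the notation $(\ad a)G=aG-Ga$, this means that $(\ad a)^{d+1}G=0$. The operators $\ad a$ commute with each other. By polarization, every product of $d+1$ of them annihilates $G$.

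Let $k\ge1$ be minimal such that every product of $k$ operators $\ad a$ annihilates $G$. Suppose that $k\ge2$. Then some $G_1=(\ad a_1)\cdots(\ad a_{k-2})G$ does not commute with $A$, although $(\ad a)(\ad a')G_1=0$ for all $a,a'$. Applying the last identity to $1\in A$ shows that $a\mapsto G_1(a)-aG_1(1)$ is a derivation. It is zero by Lemma \ref{alg}(c). So $G_1$ is a multiplication operator, a contradiction. Hence $k=1$.
\end{proof}

\begin{prop}\label{rc}
If $M$ is projective and rationally connected and $\cf\ne C^\infty$, then every unipotent automorphism $f$ of $\cf^0(V,M)$ is the identity.
\end{prop}
\begin{proof}
Each $a\in A$ acts on $T\sm$ by multiplication. Put
$$\delta(a)=(df)^{-1}\circ a\circ df-a.$$
This is a holomorphic endomorphism of $T\sm$. By Lemma \ref{linear}, over $\cf(V,U)\subset A^n$ it is a holomorphic map to the algebra $M_n(A)$ of matrices over $A$. There we have
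\begin{equation}\label{leib}
\delta(aa')=a\delta(a')+a'\delta(a)+\delta(a)\delta(a').
\end{equation}
Along $M$, $\delta(a)$ is given by an element of $\fn\otimes\cl(A,A)$, because $f$ is unipotent.

Fix $p\in U$, $u\in A^n$ and $l\ge1$. Let $\delta_l(a)\in M_n(A)[t]/(t^l)$ be the truncated Taylor series of $t\mapsto\delta(a)_{p+tu}$. It depends linearly and continuously on $a$, and it satisfies (\ref{leib}). If $\fn^m=0$, then a product of $m$ elements $\delta_l(a)$ is divisible by $t$. So a product of $ml$ such elements is zero.

Let $k\ge1$ be minimal such that all products of $k$ elements $\delta_l(a)$ vanish. Suppose that $k\ge2$, and let $\Pi$ be any product of $k-2$ of them. By (\ref{leib}), each coefficient of each matrix entry of $a\mapsto\Pi\,\delta_l(a)$ is a continuous derivation of $A$. These derivations vanish by Lemma \ref{alg}(c). So all products of $k-1$ elements vanish, a contradiction. Thus $\delta_l=0$ for all $l$ and $u$, and $\delta(a)=0$ over $\cf(V,U)$.

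We have shown that $d_yf$ is $A$-linear for $y\in\cf(V,U)$. Hence $d_y(E_v\circ f)$ vanishes on every $u\in A^n$ with $u(v)=0$. So $E_v\circ f$ is constant on the segment in $\cf(V,U)$ that joins $y$ to the constant map $y(v)$. Therefore $f(y)(v)=y(v)$. Thus $f$ is the identity on an open set, and hence everywhere.
\end{proof}

\subsection{Decomposition of biholomorphic maps}

Let $M$ be as in Theorem \ref{main}. Let $\ve_i\in\Lambda$ be the projection onto the summand $T_i$ of the splitting.

\begin{lemma}\label{chars}
There are characters $\chi_1,\dots,\chi_s$ of $\Lambda$ that vanish on $I$ and satisfy $\chi_i(\ve_j)=\delta_{ij}$ and $\bigcap_i\ker\chi_i=\fn$.
\end{lemma}
\begin{proof}
We first check that no $T_i$ has a holomorphic connection. Suppose that $T_i$ has one, so that $c_1(T_i)=0$ in $H^2(M,\br)$.

In case (a), the line bundle $L=\det(TM/T_i)^*$ is then numerically equivalent to $K_M$, so it is big. But $L$ is a subsheaf of $\Omega_M^q$ with $q=n-\operatorname{rank}T_i<n$. By Bogomolov's theorem \cite{bo}, its Kodaira dimension is at most $q$. This is a contradiction.

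In case (b), $\tilde M_i$ is a compact simply connected K\"ahler manifold whose tangent bundle has a holomorphic connection. This is impossible, by the remarks at the end of Section \ref{atiyah}.

In cases (c) and (d), $M$ is rationally connected; for Fano manifolds see \cite[V.2]{kl}. So $T_i$ has positive degree on a rational curve $c_0$ with $c_0^*TM$ ample. This is again a contradiction.

The local connections $\ve_i\nabla^k|_{T_i}$ differ by the cocycle $\ve_i\Theta_{kl}(\cdot,\ve_i\,\cdot)$. If $\ve_i\Theta$ were zero, this cocycle would be a coboundary and $T_i$ would have a holomorphic connection. So $\ve_i$ is a nonzero idempotent in the commutative algebra $\Lambda/I$. Hence $\Lambda/I$ has a character $\chi_i$ with $\chi_i(\ve_i)=1$, and then $\chi_i(\ve_j)=\delta_{ij}$.

The $\ve_i$ are primitive orthogonal idempotents with sum $1$. Therefore $\Lambda/\fn$ is a product of matrix algebras whose sizes add up to $s$. It has $s$ distinct characters, so it is $\bc^s$.
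\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Restriction to $M$ shows that (\ref{dec}) forces $\gamma=\gamma_f$. By Theorem \ref{torelli}, $f_1=\gamma_f^{-1}\circ f$ is a normalized biholomorphic map $\cf_1^0(V,M)\to\cf_2^0(W,M)$. By Lemma \ref{chars} and Proposition \ref{mult}, $\chi_i(D_{f_1})=\phi_i^*$ for unique $\phi_i\in\sd(A,B)$.

The map $f_2=(\phi_1,\dots,\phi_s)^*$ is normalized, and $D_{f_2}=\sum\ve_i\otimes\phi_i^*$. Hence $\chi_i(D_{f_2})=\phi_i^*$; this formula also shows that the $\phi_i$ in (\ref{dec}) are unique. By (\ref{chain}) and Lemma \ref{chars}, $f_3=f_2^{-1}\circ f_1$ is a unipotent automorphism of $\cf_1^0(V,M)$.

In cases (a) and (d), $f_3=\id$ by Propositions \ref{gt} and \ref{rc}. In cases (b) and (c), $\fn=0$ by (\ref{ss}), so $D_{f_3}=1$. Theorem \ref{retract} then gives $E_v\circ f_3=E_v$ for every $v\in V$. In all cases $f_1=f_2$.
\end{proof}

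\begin{proof}[Proof of Corollary \ref{auto}]
Apply Theorem \ref{main} with $s=1$, and note the relation $\phi^*\circ\gamma=(\gamma\circ\phi)\circ\phi^*$. In case (a) the group $\Aut(M)$ is finite. In case (b) it is discrete, since holomorphic vector fields are parallel and the holonomy fixes no nonzero vector. So in these cases $\gamma$ is constant and commutes with $\phi^*$.
\end{proof}

We end with two automorphisms that are not of the form (\ref{dec}). The first shows that the restriction $\cf_1\ne C^\infty$ in (d) is necessary. Let $\varpi:M\to\bp^1$ be the projective completion of the line bundle $T\bp^1$. This is the second Hirzebruch surface. It is simply connected and is not a product, so $TM$ is indecomposable \cite{b00}. The bundle $T\bp^1$ acts on $M$ by translations in the fibers. For $x\in C^\infty(S^1,M)$, define $f(x)(t)$ by translating $x(t)$ by the velocity $(\varpi\circ x)'(t)$. Then $f$ is a normalized holomorphic automorphism. It is not the identity, but $\varpi\circ f(x)=\varpi\circ x$ for all $x$. So it is not a pullback operator.

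The second example works in every smoothness class. Let $M=\bp^1\times C$, where $C$ is a curve of genus at least $2$. Fix distinct points $v_1,v_2\in V$ and a nonzero holomorphic $1$-form $\omega$ on $C$. For $y\in\cf^0(V,C)$, let $h(y)$ be the integral of $\omega$ along the image under $y$ of a path from $v_1$ to $v_2$. Then $h$ is a nonconstant holomorphic function that vanishes on $C$. The map $(x,y)\mapsto(x+h(y),y)$ is a normalized automorphism of $\cf^0(V,M)$. Its first component depends on $y$, so it is not of the form $(\phi_1,\phi_2)^*$.

\end{document}
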